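\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Universality of integer circulant determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taussky-Todd asked which integers are determinants of $n\times n$ integer circulant matrices. Laquer and Newman gave the answer when $n$ is a prime or twice a prime. We show that for every other large order the set of values is universal: each monotone Boolean function with a circuit of size at most $n^{1/5}$ is the rule deciding which products from some list of primes, times a fixed integer, are determinants. We deduce that recognizing integer circulant determinants is NP-complete under randomized reductions. This holds already for the orders $p^2$ and for the powers of any fixed prime, even when the candidate value comes with its factorization.
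\end{abstract}

\maketitle

\section{Introduction}\label{secIntroduction}

Which integers are determinants of $n\times n$ circulant matrices with integer entries? Taussky-Todd raised this question in 1977 (see \cite{Newman1}). If the first row of the matrix lists the coefficients of $F\in\Z[x]$, then its determinant is
\[
M_n(F)=\prod_{z^n=1}F(z).
\]
So one wants to know the set
\[
\cS(\Z_n)=\{M_n(F)\;:\;F\in\Z[x]\}
\]
of integer group determinants of the cyclic group $\Z_n$. Products of its elements lie in it again. Laquer \cite{Laquer} and Newman \cite{Newman1} proved that
\begin{equation}\label{coprime}
\{m\in\Z\;:\;\gcd(m,n)=1\}\cup n^2\Z\subseteq\cS(\Z_n),
\end{equation}
and they settled two infinite families of orders. If $n=p$ or $2p$, with $p$ an odd prime, then $m\in\cS(\Z_n)$ unless some prime factor of $n$ divides $m$ exactly once.

As far as we know, no third infinite family of orders has been settled since. Progress has come one order at a time: for example $n=9$ in \cite{Newman1}, $4$ and $8$ in \cite{Kaiblinger}, $12$ in \cite{PS}, $15$ in \cite{PP}, $16$ in \cite{YY}, and $24$ in \cite{Pan24}. The order $21$ is listed as open in \cite{MP27}. Divisibility conditions do not suffice in general, by work of Newman \cite{Newman2} for prime powers and of Paudel and Pinner \cite{PP} for orders with two odd prime factors. Mossinghoff and Pinner \cite{MP} showed that a determinant of odd order $p^t\ne9$ whose $p$-adic valuation is positive and less than $2t$ must have further prime factors of special kinds. They also determined $\cS(\Z_{25})$ and $\cS(\Z_{27})$. For instance, when $5\nmid m$ we have $5^3m\in\cS(\Z_{25})$ exactly when $m$ has a prime factor in a certain set of primes, the perissads. Ray classes were brought into the problem by Trafford, who showed that almost all cofactors occur at each possible valuation; see the account by Panraksa \cite{PanB}, who uses class groups to treat $\Z_p\times\Z_p$.

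We show that the families of Laquer and Newman are the only simple ones. For all other large orders, the dependence of membership in $\cS(\Z_n)$ on the prime factors can follow any rule that \eqref{coprime} allows and that a small circuit computes.

By a \emph{circuit} we mean a Boolean circuit with one output and with gates of fan-in at most two. Its size is the number of inputs and gates. A circuit with $r$ inputs \emph{accepts} $I\subseteq\{1,\ldots,r\}$ if it outputs $1$ on the indicator vector of $I$.

\begin{theorem}\label{thmUniversal}
There is an absolute constant $n_0$ with the following property. Suppose that $n\ge n_0$ is neither a prime nor twice a prime, and let $C$ be a circuit of size at most $n^{1/5}$ with $r$ inputs. Then there are a positive integer $D$ and distinct primes $q_1,\ldots,q_r$ not dividing $nD$, with $Dq_1\cdots q_r\le\exp(n^3)$, such that for every $I\subseteq\{1,\ldots,r\}$
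\[
D\prod_{i\in I}q_i\in\cS(\Z_n)\quad\Longleftrightarrow\quad C\text{ accepts some subset of }I.
\]
\end{theorem}

By \eqref{coprime} the left side remains true when $I$ is enlarged, so only monotone rules can occur. For $n=p$ or $2p$ it does not depend on $I$ at all, so these orders must be excluded. The theorem is unconditional. We have not tried to compute $n_0$ or to optimize the exponents.

Here is an example. Let $n$ be as in the theorem and larger than a suitable fixed power of $v$. Then there are an integer $D$ and a labelling of the edges of the complete graph on $v$ vertices by primes, such that a graph on these vertices is Hamiltonian exactly when $D$ times the product of its labels is an $n\times n$ circulant determinant.

Call a positive $m\in\cS(\Z_n)$ \emph{primitive} if $m/q\notin\cS(\Z_n)$ for every prime $q\mid m$ with $q\nmid n$. By \eqref{coprime}, describing $\cS(\Z_n)$ amounts to listing its primitive elements. For $n=p$ or $2p$ these have no prime factor outside $n$, and for $n=15$, $16$, $25$ and $27$ they have at most one. Apart from $p$ and $2p$, only finitely many orders can have a description of this kind.

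\begin{corollary}\label{corPrimitive}
If $n\ge n_0$ is neither a prime nor twice a prime, then some primitive element of $\cS(\Z_n)$ has at least $\lfloor n^{1/5}/2\rfloor$ distinct prime factors that do not divide $n$.
\end{corollary}

We also determine the complexity of Taussky-Todd's question. The \emph{circulant determinant problem} is to decide whether $m\in\cS(\Z_n)$, where $m$ is given in binary and the matrix size $n$ in unary. We follow \cite{AB} for the terminology of complexity theory.

\begin{theorem}\label{thmNP}
The circulant determinant problem has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{NPa} It lies in NP.
\item\label{NPb} It is NP-hard under randomized polynomial-time reductions. This remains true when $n$ is restricted to squares of primes, or to powers of any one prime, and $m$ is supplied with its prime factorization.
\item\label{NPc} Let $\mathcal N$ be any set of orders, none of them a prime or twice a prime, that meets $[y,y^B]$ for some fixed $B$ and all large $y$. The problem restricted to $n\in\mathcal N$ is NP-hard under nonuniform polynomial-time many-one reductions. In particular, it is not in coNP unless the polynomial hierarchy collapses.
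\end{enumerate}
\end{theorem}

These results do not prevent a description of $\cS(\Z_n)$ for any single $n$. They show that a description valid for all prime powers, or for all orders $p^2$, $3p$ or $4p$, has to contain an NP-hard search.

The idea of the proof is as follows. A prime factor of $M_n(F)$ may be assigned to any of several cyclotomic norms, and there to any of several conjugate prime ideals. We treat these choices as unknowns. Congruences between the values of $F$ impose a linear condition on the unknowns in a large finite ring, with coefficients that we control by choosing the primes in suitable ray classes. A random choice makes this one condition equivalent to a system of equations that simulates the circuit. The arithmetic work lies in finding, for each $n$, an obstruction that cannot be removed in any other way.

Comparing $F(z)$ with its complex conjugate is Newman's method \cite{Newman2}, as developed in \cite{MP}. The sign argument in Section~\ref{subsecOdd} extends the one given for two primes in \cite{PP}. Contini, Croot and Shparlinski \cite{CCS} encoded a hard problem by primes in prescribed classes in their study of Euler's function, and Coykendall and Kettinger \cite{CK} related the partition problem to norms in quadratic fields.

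Section~\ref{secUniversal} derives Theorem~\ref{thmUniversal} and Corollary~\ref{corPrimitive} from Proposition~\ref{propLock}, which supplies the obstructions. That proposition is proved in Section~\ref{secLocks}, and Theorem~\ref{thmNP} in Section~\ref{secNP}.

\section{Proof of Theorem~\ref{thmUniversal} and Corollary~\ref{corPrimitive}}\label{secUniversal}

Let $\omega_d$ be the product of the numbers $\exp(2\pi i/P)$ over the prime powers $P\parallel d$. With this choice of primitive $d$th roots of unity, for each prime $\ell$ and each $F\in\Z[x]$ we have
\begin{equation}\label{cong}
F(\omega_{d\ell})\equiv F(\omega_d)\quad\text{modulo every prime above }\ell.
\end{equation}
Put $K_d=\Q(\omega_d)$, $\cO_d=\Z[\omega_d]$ and $G_d=\Gal(K_d/\Q)$. The automorphism $\sigma_j$ raises roots of unity to the $j$th power, and $c=\sigma_{-1}$ is complex conjugation. We write the action of $\Z[G_d]$ on multiplicative groups exponentially, so that $\alpha^{1-c}=\alpha/\overline\alpha$. Let $N_d$ and $N_{d/e}$ be the norms from $K_d$ to $\Q$ and to $K_e$. Then
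\[
M_n(F)=\prod_{d\mid n}N_d(F(\omega_d)).
\]
We call the divisors of $n$ \emph{levels}. A tuple $(a_d)_{d\mid n}$ with $a_d\in\cO_d$ is \emph{admissible} if some $F\in\Z[x]$ has $F(\omega_d)=a_d$ at every level. We write $\Z_{(\ell)}$ for the localization of $\Z$ at $\ell$.

\begin{lemma}\label{lemGlue}
A tuple $(a_d)$ is admissible if and only if, for each prime power $\ell^t\parallel n$ and each $e\mid n/\ell^t$, there is an $f\in\cO_e[y]$ with
\[
a_{e\ell^i}\equiv f(\omega_{\ell^i})\bmod \ell^t\qquad(0\le i\le t).
\]
In particular, admissibility depends only on the $a_d$ modulo $n$.
\end{lemma}

\begin{proof}
The admissible tuples form a ring $R\cong\Z[x]/(x^n-1)$, which contains $n\prod\cO_d$ by Fourier inversion. Membership in $R$ can therefore be tested after localizing at each $\ell\mid n$, and there it depends only on the entries modulo $\ell^t$. Since $n/\ell^t$ is a unit in $\Z_{(\ell)}$, we have
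\[
R\otimes\Z_{(\ell)}=\prod_{e\mid n/\ell^t}(\cO_e\otimes\Z_{(\ell)})[y]/(y^{\ell^t}-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lemPrimes}
Let $n$ be large, $d\mid n$, $\rho\in(\cO_d/n)^\times$ and $X\ge\exp(n^2)$. Let $\mathsf h$ be the order of the narrow ray class group of $K_d$ modulo $n$. Then there are at least $X/(2\mathsf h\log X)\ge X^{1/2}$ ideals $(\alpha)$ with $\alpha\equiv\rho\bmod n$ and with $N_d(\alpha)$ a prime in $(X,2X]$.
\end{lemma}

\begin{proof}
Let $L$ be the ray class field, and let $\Pi(X)$ count the prime ideals of norm at most $X$ in a given ray class. Let $Q$ be the product of $\phi(d)^{\phi(d)}$, the absolute discriminant of $K_d$, and the largest norm of a conductor of a character of $\Gal(L/K_d)$. Thus $Q\le n^{3n}$. Thorner and Zaman \cite[Thm.~1.4]{TZ} proved that, with absolute constants $c_1,c_2>0$ and for $X\ge Q^{c_1}$,
\[
\Pi(X)=\frac{\Li(X)\pm\Li(X^{\beta})}{\mathsf h}\left(1+O\left(\exp\Bigl(-\frac{c_2\log X}{\log Q}\Bigr)+\exp\Bigl(-\sqrt{\frac{c_2\log X}{\phi(d)}}\Bigr)\right)\right).
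\]
The term in $\beta$ appears only if $\zeta_L$ has an exceptional zero $\beta$, which is then real and simple. As $L/\Q$ is normal, such a zero is a zero of the zeta function of a quadratic subfield of $L$, by Stark \cite[Thm.~3]{Stark}. That field has discriminant at most $8n$ in absolute value, so $1-\beta\gg1/n$ by the classical bound. Hence $\Pi(X)\sim\Li(X)/\mathsf h$ as $n\to\infty$, uniformly for $X\ge\exp(n^2)$. Finally $\log\mathsf h=O(n\log n)$, so the $O(n\sqrt X)$ prime ideals of degree greater than one are negligible.
\end{proof}

A rational prime has \emph{type} $\rho\in(\cO_n/n)^\times$ if it equals $N_n(\alpha)$ for some $\alpha\equiv\rho\bmod n$. We shall use an integer $A$ that becomes a determinant when multiplied by a prime of a certain type $\kappa$, the key. If the key is perturbed to $\kappa\eta^\lambda$, other primes will be needed to cancel the perturbation.

The perturbations are measured in a ring of the following form. Let $\Gamma$ be a quotient of $G_n$, let $\ell$ be a prime, and let $\varphi\in\Gamma\cup\{0\}$. For $\lambda\in\Z[\Gamma]$ let $\|\lambda\|$ be the sum of the absolute values of its coefficients. Let $\theta\in\Z[\Gamma]$ have $\|\theta\|\le8$ and not be a multiple of $\ell-\varphi$, and let $b$ be an integer with $1\le b\le n$. Set
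\begin{equation}\label{ring}
J=\Z[\Gamma]\big/\{\lambda\;:\;\theta\lambda\in(\ell-\varphi)\Z[\Gamma]\},\qquad \cH=\{0\}\cup\pm\Gamma\cup\pm b\Gamma.
\end{equation}
The ring $J$ is nonzero, and it is finite because $\ell-\varphi$ is invertible in $\Q[\Gamma]$.

A \emph{lock of order $n$} consists of such $\Gamma$, $J$ and $\cH$, a set $T\subseteq J$ with $|T|\le n^4$, residues $\kappa,\eta\in(\cO_n/n)^\times$, and nonzero $a_d\in\cO_d$ for $d\mid n$. With $A=\prod_{d\mid n}|N_d(a_d)|$, these must satisfy two conditions.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The tuple $(a_d)$ becomes admissible when $a_n$ is multiplied by any $\beta\equiv\kappa\bmod n$.
\item\label{L2} Let $\lambda_0,\ldots,\lambda_s\in\Z[G_n]$, and let $q_0,\ldots,q_s$ be distinct primes not dividing $A$, of types $\kappa\eta^{\lambda_0},\eta^{\lambda_1},\ldots,\eta^{\lambda_s}$. If $Aq_0\cdots q_s\in\cS(\Z_n)$, then there are $h_0,\ldots,h_s\in\cH$ such that $\sum h_i\lambda_i\in T$, and such that $h_0\in\pm\Gamma$ if this sum is zero in $J$.
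\end{enumerate}

\begin{proposition}\label{propLock}
Let $n$ be large. There is a lock of order $n$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $n=p^t$ with $p$ any prime and $t\ge2$. Here $\Gamma=G_{n/p}$.
\item $n$ is odd and not a prime power. Here $\Gamma=G_{n/P}$, where $P\parallel n$ is a power of the least prime factor of $n$.
\item $n=2^tp$ with $t\ge2$ and $p\ge11$ prime. Here $\Gamma=G_p$.
\end{enumerate}
For any $X\ge\exp(n^2)$ we can take $A$ to be a divisor of $n^2$ times $O(\log n)$ primes from $(X,2X]$.
\end{proposition}

In the next two lemmas $n$ is large, and we fix a lock of order $n'\le n$ with $|\Gamma|\ge n^{0.24}$. The first lemma says that $J$ has few short relations.

\begin{lemma}\label{lemShort}
The ring $J$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{short1} If $\mu$ is a sum of at most four elements of $\cH$ and is nonzero in $J$, then $\log|\mu J|\gg|\Gamma|/\log^2n$.
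\item\label{short2} There is a $\tau\in\Gamma$ such that, in $J$, we have $1+\tau\notin\cH$, and $h+\tau h'\notin\cH$ whenever $h,h'\in\cH$ are nonzero and $h+h'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be least with $2^L>32n$. Put $B=\{1,\varphi,\ldots,\varphi^L\}\supp\theta$ if $\varphi\neq0$, and $B=\supp\theta$ otherwise, so that $|B|=O(\log n)$. Call $B\supp\mu$ the \emph{shadow} of $\mu\in\Z[\Gamma]$. We claim:
\begin{quote}
$(*)$ If $\mu_1,\ldots,\mu_k$ have disjoint shadows, each $\|\mu_i\|\le4n$, and $\sum\mu_i=0$ in $J$, then each $\mu_i=0$ in $J$.
\end{quote}
The $\theta\mu_i$ have disjoint supports, so this is clear if $\varphi=0$. Otherwise write $\nu=\theta\sum\mu_i=(\ell-\varphi)\psi$. The coefficients satisfy
\[
\nu(\gamma)=\ell\psi(\gamma)-\psi(\varphi^{-1}\gamma),\qquad|\nu(\gamma)|\le32n.
\]
Looking at a largest coefficient of $\psi$ gives $|\psi(\gamma)|\le32n$ for all $\gamma$. If $\nu(\varphi^{-j}\gamma)=0$ for $0\le j<L$, then $\ell^L\psi(\gamma)=\psi(\varphi^{-L}\gamma)$, and so $\psi(\gamma)=0$. Thus $\psi=\sum\psi_i$, with $\psi_i$ supported in $\{1,\ldots,\varphi^{L-1}\}\supp(\theta\mu_i)$. Both $\theta\mu_i$ and $(\ell-\varphi)\psi_i$ are supported in the shadow of $\mu_i$. They are therefore equal, which proves $(*)$.

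\ref{short1} Choose greedily $k\gg|\Gamma|/|B|^2$ translates $\gamma_i\mu$ with disjoint shadows. By $(*)$ their $2^k$ subset sums are distinct in $J$.

\ref{short2} Suppose that $h_1+h_2+h_3=0$ in $J$, with $h_i\in\cH$, where $h_1$ and $h_2$ are nonzero in $J$ and supported on $\gamma_1$ and $\gamma_2$. By $(*)$ the shadow of $h_1$ meets the shadow of another term, and so does that of $h_2$. Hence $\gamma_1/\gamma_2$ lies in $W=(BB^{-1})^2$. It follows that $1+\tau\in\cH$ forces $\tau\in W$. Likewise, for nonzero $h$ and $h'$, the relations $h+h'=1$ and $h+\tau h'\in\cH$ together force $\tau\in W^2$. Since $|W^2|\le|B|^8<|\Gamma|$, we can choose $\tau\notin W^2$.
\end{proof}

\begin{lemma}\label{lemEncode}
Let $C$ be a circuit of size at most $n^{1/5}$ with $r$ inputs. There are $\lambda_0,\ldots,\lambda_s\in\Z[G_{n'}]$, with $r\le s\ll n^{1/5}$, for which the following hold.
\begin{enumerate}[label=(\roman*)]
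\item\label{enc1} If $C$ accepts $I$, then $\sum h_i\lambda_i=0$ in $\Z[G_{n'}]$ for some $h_i\in\{0\}\cup G_{n'}$ with $h_0=1$ and with $h_i=0$ for $i\in\{1,\ldots,r\}\setminus I$.
\item\label{enc2} If $h_i\in\cH$ and $\sum h_i\lambda_i\in T$, then this sum is zero in $J$. If also $h_0\in\pm\Gamma$, then $C$ accepts $\{i\;:\;1\le i\le r,\ h_i\neq0\text{ in }J\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a Boolean variable for each input and each gate. This gives a formula with $O(n^{1/5})$ clauses $l_1\vee l_2\vee l_3$ whose satisfying assignments restrict to exactly the inputs accepted by $C$. For each clause add three new Boolean variables $u_1,u_2,u_3$.

We form a homogeneous linear system. It has an unknown $v_0$, and two unknowns $y$ and $y'$ for each Boolean variable $y$, the second standing for its negation. Lift the element $\tau$ of Lemma~\ref{lemShort} to $G_{n'}$, and write $u\perp v$ for the equation $u+\tau v=z$, where $z$ is a new unknown each time. The equations are
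\begin{align*}
y+y'&=v_0, & y&\perp y' &&\text{for each Boolean variable},\\
u_1+u_2+u_3&=v_0, & u_j&\perp l_j'\quad(j=1,2,3)&&\text{for each clause},
\end{align*}
where $l_j'$ is the negation of $l_j$. Number the unknowns $v_0,\ldots,v_s$ so that $v_1,\ldots,v_r$ are the inputs, and write the equations as $E_j(v)=\sum_ic_{ij}v_i=0$.

An accepted input gives a solution in $\{0,1,\tau\}$ with $v_0=1$: in each clause set $u_j=1$ for one true literal $l_j$, and set the other two equal to $0$. Conversely, suppose that $h_i\in\cH$ solve the system in $J$, with $h_0\in\pm\Gamma$. Dividing by $h_0$, we may assume that $h_0=1$. By Lemma~\ref{lemShort}\ref{short2} every pair $y,y'$ takes the values $0$ and $1$ in some order. In each clause some $u_j$ is $1$, and then $l_j'=0$ because $1+\tau\notin\cH$. So the formula is satisfied.

Now choose $\mu_j\in\Z[G_{n'}]$ at random, with independent uniform images in $J$, and set $\lambda_i=\sum_jc_{ij}\mu_j$. Then
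\[
\sum_ih_i\lambda_i=\sum_jE_j(h)\mu_j,
\]
which gives \ref{enc1}. Fix $h\in\cH^{s+1}$. The right side is uniformly distributed on the ideal of $J$ generated by the $E_j(h)$, and each $E_j(h)$ is a sum of at most four elements of $\cH$. If one of them is nonzero in $J$, then by Lemma~\ref{lemShort}\ref{short1} the sum lies in $T$ with probability at most $n^4\exp(-n^{0.23})$. There are $\exp(O(n^{1/5}\log n))$ choices of $h$. So, with probability at least $1-\exp(-n^{0.22})$, the sum lies in $T$ only when every $E_j(h)$ vanishes in $J$. This gives \ref{enc2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmUniversal}]
We first choose a factorization $n=n'k$ with $\gcd(n',k)=1$. Write $n=2^aPE$, where $P\parallel n$ is a power of the least odd prime factor of $n$ and $E$ is odd, with $P=E=1$ if $n$ is a power of $2$. If $2^a\ge n^{1/4}$, take $n'=2^a$. Otherwise, if $E\ge n^{1/4}$, take $n'=PE$. In the remaining case $P>n^{1/2}$. If $P$ is not prime, take $n'=P$. If $P$ is prime, then $E=1$, so $a\ge2$ by hypothesis, and we take $n'=n$.

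Put $X=\exp(n^2)$. In every case Proposition~\ref{propLock} gives a lock of order $n'$ with $\Gamma=G_m$ for some $m\ge n^{1/4}/2$. Hence $|\Gamma|\ge n^{0.24}$. Note that $\gcd(A,k)=1$. Take $\lambda_0,\ldots,\lambda_s$ from Lemma~\ref{lemEncode}.

All the primes chosen below come from Lemma~\ref{lemPrimes}. They are distinct, lie in $(X,2X]$, and do not divide $A$. Choose $\alpha_i\in\cO_{n'}$ of prime norm $q_i$ with
\[
\alpha_0\equiv\kappa\eta^{\lambda_0},\quad\alpha_i\equiv\eta^{\lambda_i}\ (i\ge1)\pmod{n'},\qquad\alpha_i\equiv1\ (i\ge0)\pmod k.
\]
The primes dividing $k$ are unramified in $K_{n'}$. So for each $d\mid n'$ there is a $z_d\in(\cO_{n'}/k)^\times$ with $N_{n'/d}(z_d)\equiv a_d\bmod k$. For $d\mid n'$ and $1<e\mid k$, choose $\beta_{d,e}\in\cO_{n'e}$ of prime norm $q_{d,e}$ with
\[
\beta_{d,e}\equiv1\bmod n',\qquad\beta_{d,e}\equiv z_d\bmod k.
\]
Set
\[
D=A\,q_0\prod_{i>r}q_i\prod_{d,e}q_{d,e}.
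\]
Only $o(n)$ primes from $(X,2X]$ are used, so $Dq_1\cdots q_r\le\exp(n^3)$.

Suppose that $C$ accepts a subset of $I$. Take the $h_i$ of Lemma~\ref{lemEncode}\ref{enc1} for that subset, and put $\beta=\prod\alpha_i^{h_i}$. Then $\beta\equiv\kappa\bmod n'$ and $\beta\equiv1\bmod k$. At the levels $d\mid n'$ take the admissible tuple given by \ref{L1}. At the level $de$, with $1<e\mid k$, take $N_{n'e/de}(\beta_{d,e})$. The new entries are $1$ modulo $n'$. Modulo $k$, the entry at level $de$ is $a_d$ for every $e\mid k$. By Lemma~\ref{lemGlue} the whole tuple is admissible. Up to sign its determinant is $D\prod_{i\in I}q_i$ with the primes having $h_i=0$ left out. These can be restored by \eqref{coprime}.

Conversely, suppose that $D\prod_{i\in I}q_i=M_n(F)$. Writing $\prod_{z^k=1}F(zx)=F_1(x^k)$ gives $M_n(F)=M_{n'}(F_1)$; this is Torelli's inclusion (see \cite{MP}). For the order $n'$ each $q_{d,e}$ has type $\eta^0$, as it is the norm of $N_{n'e/n'}(\beta_{d,e})$. Apply \ref{L2}, and put $h_i=0$ for the absent primes $q_i$. By Lemma~\ref{lemEncode}\ref{enc2} the sum $\sum h_i\lambda_i$ vanishes in $J$. Hence $h_0\in\pm\Gamma$, and the same lemma shows that $C$ accepts a subset of $I$.
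\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPrimitive}]
Let $C$ be the conjunction of $r=\lfloor n^{1/5}/2\rfloor$ inputs. Remove primes not dividing $n$ from $m=Dq_1\cdots q_r$ until a primitive element is reached. No $q_i$ can have been removed, since otherwise \eqref{coprime} would give $m/q_i\in\cS(\Z_n)$.
\end{proof}

\section{Proof of Proposition~\ref{propLock}}\label{secLocks}

We begin with some remarks common to the three cases. Suppose that $q=N_d(\alpha)$ is a prime with $q\nmid n$ and $\gcd(q-1,n)=d$, and that $q\parallel M_n(F)$. Then $q$ divides just one norm $N_e(F(\omega_e))$, and just once. Hence $q\equiv1\bmod e$, so $e\mid d$, and the part of the ideal $(F(\omega_e))$ above $q$ is generated by $N_{d/e}(\alpha^\sigma)$ for some $\sigma\in G_n$. We say that $q$ is \emph{placed at level $e$ by $\sigma$}.

When we check \ref{L2}, $F$ will be a polynomial with $M_n(F)=Aq_0\cdots q_s$. Every prime factor of this number not dividing $n$ will be of the kind just described. Let $w_d$ be the product of the above generators over the primes placed at level $d$. If $F(\omega_d)/w_d$ is a unit, or a unit times $1-\omega_d$, then
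\begin{equation}\label{xi}
F(\omega_d)^{1-c}=\xi_d\,w_d^{1-c}
\end{equation}
for a root of unity $\xi_d\in K_d$. If $d>2$ is a prime power, then by \cite[Cor.~4.13]{Washington}
\begin{equation}\label{xipp}
\xi_d\in\langle\omega_d^2\rangle\ \text{ in the first case},\qquad\xi_d\in-\omega_d\langle\omega_d^2\rangle\ \text{ in the second}.
\end{equation}

For odd $p$ the next lemma is essentially \cite[Lem.~2.1]{MP}.

\begin{lemma}\label{lemVal}
Suppose that $p^j\parallel M_{p^t}(F)$, where $1\le j\le2t$, and $j<2t$ if $p=2$. Then $(1-\omega_d)\parallel F(\omega_d)$ for all $d\mid p^t$ with $d>2$.
\end{lemma}

\begin{proof}
By \eqref{cong}, $p$ divides all $t+1$ norms, including $F(1)$. For $d>2$ we have $F(\omega_d)\equiv F'(1)(\omega_d-1)$ modulo $(\omega_d-1)^2$. If $p\mid F'(1)$, then $p^2$ divides each norm with $d>2$. This gives $j\ge2t+1$ for odd $p$, and $j\ge2t$ for $p=2$. So $p\nmid F'(1)$.
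\end{proof}

\subsection{Prime powers}\label{subsecPP}

Let $n=p^t$, $m=n/p$ and $\pi=1-\omega_n$. The ideal $(\pi^m)$ is generated by $\omega_n^m-1$, and we identify
\[
\cO_n/\pi^m=\F_p[x]/(x^m-1).
\]
The group $G_n$ acts on this ring through $\Gamma=G_m$, and $x$ generates a free $\F_p[\Gamma]$-module under addition. Let $\sigma_g$ generate $\Gal(K_n/K_{n/p^2})$, with $g=1+m/2$ if $p=2$. In \eqref{ring} we take $\ell=p$, $\varphi=0$ and $b=1$. We shall set
\[
\eta=\gamma^{\sigma_g-1}
\]
for a $\gamma\in(\cO_n/n)^\times$ that is specified modulo $\pi^m$.

\emph{Construction for odd $p$.} The ideal $(x^{m/p}-1)$ has $p$th power zero. So the truncated exponential $E(y)=\sum_{j<p}y^j/j!$ is an injective $\Gamma$-homomorphism from it to the unit group. Take $\gamma\equiv E((\sigma_g-1)x)$. Then
\[
\eta^\lambda\equiv E(\lambda(\sigma_g-1)^2x)\bmod\pi^m,
\]
and we put $\theta=(1-c)(\sigma_g-1)^2$.

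Let $z=\sum_jj\sigma_j\in\F_p[\Gamma]$, so that $\sigma_gz=g^{-1}z$. If $t=2$, then $g\not\equiv1\bmod p$. If $t\ge3$, then $\sigma_g$ has order $p$ in $\Gamma$ and fixes $z$, so $z$ is a multiple of $(\sigma_g-1)^{p-1}$. Either way $z=\lambda_*(\sigma_g-1)^2$ for some $\lambda_*$. Since $\lambda_*\theta=2z\ne0$, the element $\theta$ is not a multiple of $p$.

Lift $\lambda_*$ to $\Z[G_n]$ and set $\kappa=\eta^{\lambda_*}$. We have $zx=\sum_{j<m}jx^j$ and $(x-1)zx=-\sum_{j<m}x^j=-(x-1)^{m-1}$. Hence $(zx)^2=0$, so $\kappa\equiv1+zx$ and
\[
(x-1)\kappa\equiv F_0(x):=x-1-\frac{x^m-1}{x-1}.
\]
Take $a_1=-m$ and $a_d=\omega_d-1$ for $d>1$. Adding multiples of $x^m-1$ to $F_0$ proves \ref{L1}. Here $A=p^{2t-1}$.

\emph{Construction for $p=2$.} Take $\gamma\equiv1+y$ with $y=x(x^{m/4}-1)$. Then $\sigma_gy=x^{m/2}y$ and $(x^{m/4}-1)^4=0$, so
\[
\eta\equiv1+x(x^{m/4}-1)^3=1+\nu x,
\]
where $\nu$ is the sum of the four $\sigma_j\in\Gamma$ with $j\equiv1\bmod m/4$. As $\nu x$ lies in an ideal of square zero, $\eta^\lambda\equiv1+\lambda\nu x$. Put $\theta=(1-c)\nu$, which is not a multiple of $2$.

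Choose $\lambda_*$ so that $\lambda_*\nu$ is the sum of all $\sigma_j\in\Gamma$ with $j\equiv1\bmod4$, and set
\[
\kappa=\eta^{\lambda_*}\Bigl(1+\sum_{\substack{0<j<m/2\\ j\equiv2\bmod4}}(\omega_n^j+\omega_n^{-j})\Bigr).
\]
The second factor is real. Modulo $\pi^m$ we have $\kappa\equiv1+(x+x^2)(x^m-1)/(x^4-1)$, and so
\[
(x-1)\kappa\equiv F_0(x):=x-1+x\,\frac{x^m-1}{x^2-1}.
\]
Choose a prime $q\equiv-1-m/4\bmod n$. Take $a_1=m/2$, $a_2=2q$ and $a_d=\omega_d-1$ for $d>2$. As $a_2\equiv F_0(-1)\bmod n$, condition \ref{L1} follows as before, using Lemma~\ref{lemGlue}. Here $A=2^{2t-2}q$. Since $q\equiv3\bmod4$, it can be placed only at level $1$ or $2$.

In both constructions the map $\lambda\mapsto\eta^{(1-c)\lambda}\bmod\pi^m$ is well defined and injective on $J$.

\emph{Proof of \ref{L2}.} By Lemma~\ref{lemVal}, the second case of \eqref{xipp} holds at every level $d>2$. Counting the remaining powers of $p$ gives
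\begin{equation}\label{lowval}
n\nmid2F(1),\qquad\text{and also}\quad n\nmid2F(-1)\ \text{ if }p=2.
\end{equation}

We first move the primes placed at level $m$ to level $n$. Write $q_i=N_n(\alpha_i)$, with $\alpha_i$ in the residue class given by the type of $q_i$. Each $\alpha_i^{1-c}$ is a $(\sigma_g-1)$th power modulo $n$. Hence $w_d^{1-c}\equiv1\bmod n$ for $d\mid n/p^2$. Also $w_m=N_{n/m}(w')$, where $w'$ is a product of conjugates of the $\alpha_i$, and $w'^{\,1-c}\equiv\delta^{\sigma_g-1}\bmod n$ for some $\delta\in\cO_n$ prime to $p$. Choose $f\in\Z[x]$ with $f(\omega_n)=\delta$. Then $N_{n/m}(\delta)\equiv f(\omega_m)\bmod p$ by \cite[Lem.~2.4]{MP}. The $n$th cyclotomic polynomial takes the value $p$ at $\omega_m$, so after adding a multiple of it to $f$ we have $f(\omega_m)=N_{n/m}(\delta)$. Now $u(x)=f(x^g)/f(x)$ is a unit of the local ring $\Z_{(p)}[x]/(x^n-1)$. It satisfies $u(\omega_d)=1$ for $d\mid n/p^2$, and
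\[
u(\omega_d)\equiv w_d^{1-c}\quad(d\mid m),\qquad u(\omega_n)\equiv w'^{\,1-c}\pmod n.
\]

For a sign $\epsilon$ and an odd integer $r$, put
\[
H(x)=F(x)-\epsilon x^ru(x)F(x^{-1}).
\]
For $2<d\mid m$ we have $H(\omega_d)\equiv F(\omega_d)(1-\zeta_d)\bmod n$, where $\zeta_d=\epsilon\omega_d^r/\xi_d$ is a root of unity. We claim that $\epsilon$ and $r$ can be chosen so that all these $\zeta_d$ equal $1$, with $\epsilon=-1$ if $p$ is odd.

By \eqref{xipp} we can start with $\epsilon=-1$ and $\zeta_m=1$. Suppose that $2<d<m$ and that $\zeta_{d'}=1$ for $d<d'\mid m$. By Lemma~\ref{lemGlue} we can alter $H$ to vanish at these $\omega_{d'}$ without changing $H(\omega_d)$. The result is divisible by $(x^m-1)/(x^d-1)$, so $m/d$ divides $H(\omega_d)$. If $\zeta_d\neq1$, then, with the valuation normalized by $v_p(p)=1$,
\[
v_p(m/d)\le\frac1{\phi(d)}+v_p(1-\zeta_d)\le\frac1{\phi(d)}+\frac1{p-1}.
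\]
For odd $p$ this forces $d=3$ and $n=27$, which is excluded as $n$ is large. For $p=2$ it forces $d=m/2$ and $\zeta_d=-1$. In that event replace $(\epsilon,r)$ by $(-\epsilon,r+m/2)$. This preserves $\zeta_m$ and changes the sign of $\zeta_{m/2}$, and the descent continues. The claim follows.

Thus $H(\omega_d)\equiv0\bmod n$ for $2<d\mid m$. Moreover $H(-\epsilon)=2F(-\epsilon)$, and $H(\epsilon)=0$ if $p=2$. Fourier inversion on the $m$th roots of unity gives
\[
H(x)\equiv\frac{2F(-\epsilon)}m\sum_{j<m}(-\epsilon x)^j\pmod{p,\ x^m-1}.
\]
The coefficient in front must be $p$-integral, and by \eqref{lowval} it is a unit. Hence $\pi^{m-1}\parallel H(\omega_n)$. Since $\pi\parallel F(\omega_n)$, there is a root of unity $\xi\in K_n$ with
\begin{equation}\label{target}
\pi^{m-2}\parallel (w_n/w')^{1-c}-\xi.
\end{equation}

Let $h_i=\sigma$ if $q_i$ is placed at level $n$ by $\sigma$, let $h_i=-\sigma$ if it is placed at level $m$ by $\sigma$, and let $h_i=0$ otherwise. Then
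\[
w_n/w'\equiv\kappa^{h_0}\eta^{\sum h_i\lambda_i}\bmod\pi^m.
\]
Condition \eqref{target} allows at most $2np^2$ values of $(w_n/w')^{1-c}$ modulo $\pi^m$, and there are at most $2m$ values of $h_0$. So $\sum h_i\lambda_i$ lies in a fixed set $T\subseteq J$ with $|T|\le n^4$. If this sum and $h_0$ were both zero, then \eqref{target} would give $\pi^{m-2}\parallel1-\xi$. But the $\pi$-adic valuation of $1-\xi$ is zero, infinite or a power of $p$, and $m-2$ is none of these. This proves \ref{L2}.

\subsection{Odd orders that are not prime powers}\label{subsecOdd}

Here and in Section~\ref{subsecEven} the ring $J$ arises as follows. Let $e>2$ and let $\ell\nmid e$ be prime. Call $\eta\in\cO_e$ a \emph{generator modulo $\ell$} if it is a primitive root modulo one prime above $\ell$ and is $1$ modulo the others. Then $\lambda\mapsto\eta^\lambda$ induces an isomorphism
\[
\Z[G_e]/(\ell-\sigma_\ell)\cong(\cO_e/\ell)^\times.
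\]
In \eqref{ring} take $\Gamma=G_e$, $\varphi=\sigma_\ell$ and $\theta=1-c$. This $\theta$ is not a multiple of $\ell-\varphi$, because $\omega_e^{1-c}\not\equiv1\bmod\ell$. The map $\lambda\mapsto\eta^{(1-c)\lambda}\bmod\ell$ is well defined and injective on $J$.

\emph{Construction.} Write $n=P_1\cdots P_k$, where $P_i=p_i^{t_i}$, $p_1<\cdots<p_k$ and $k\ge2$. Put
\[
d_i=P_1\cdots P_i\quad(d_0=1),\qquad e_i=n/d_i,\qquad\delta=\omega_{P_1}-\omega_{P_1}^{-1}.
\]
Let $\eta\in\cO_{e_1}$ be a generator modulo $p_1$ with $\eta\equiv1\bmod e_1$, and take $b=\phi(P_1)$.

The \emph{chain} consists of the levels $d$ with $d_{i-1}\mid d\mid d_i$ for some $i$. It has $O(\log n)$ members. Put $g_1=P_1$, $g_d=\omega_d-\omega_d^{-1}$ for $1<d\mid P_1$, and $g_d=1$ otherwise. For $d$ in the chain define $\rho_d\in(\cO_d/n)^\times$ by $\rho_d\equiv1\bmod P_1$ and, for $i\ge2$,
\begin{equation}\label{rho}
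g_d\rho_d\equiv\begin{cases}\delta\bmod P_i&\text{if }d_{i-1}\mid d\mid d_i,\\ 1\bmod P_i&\text{otherwise.}\end{cases}
\end{equation}
Set $\kappa=\rho_n$.

For each $d<n$ in the chain we want to realize $\rho_d$ by primes that can be placed only at divisors of $d$. For this we need a residue $\gamma_d\in(\cO_d/n)^\times$, represented by a real element, such that
\begin{equation}\label{exact}
N_d(\gamma_d),\ N_d(\rho_d\gamma_d)\not\equiv1\bmod\ell^{j+1}\qquad\text{whenever }\ell^j\parallel d\text{ and }\ell^{j+1}\mid n.
\end{equation}
It can be chosen separately at each prime $\ell$.
\begin{itemize}
\item If $j\ge1$, then $\ell$ is the largest prime factor of $d$, so $\ell^{j-1}\parallel\phi(d)$. One of $1+\ell$ and $1+2\ell$ works.
\item If $j=0$ and $d>1$, then $\ell\ge5$, and the norm of a real element can be any nonzero square modulo $\ell$. We must avoid two values, which is possible for $\ell\ge7$. If $\ell=5$, then $d$ is a power of $3$ and $N_d(\rho_d)\equiv1$ or $1/3\bmod5$, so the square $-1$ works.
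\item If $d=1$, every nonzero residue is available. This suffices for $\ell\ge5$, and also for $\ell=3$ because $\rho_1\equiv1\bmod3$.
\end{itemize}
By Lemma~\ref{lemPrimes}, choose $\beta_d\equiv\rho_d\gamma_d$ and $\beta_d'\equiv\gamma_d^{-1}\bmod n$ in $\cO_d$, all with distinct prime norms. By \eqref{exact} each of these norms $q$ has $\gcd(q-1,n)=d$.

Take $a_d=g_d\beta_d\beta_d'$ for $d<n$ in the chain, and $a_d=1$ at all other levels. Then \ref{L1} follows from Lemma~\ref{lemGlue}. Indeed we may use $f=y-y^{-1}$ for $(\ell,e)=(p_1,1)$, $f=\delta$ for $(\ell,e)=(p_i,d_{i-1})$ with $i\ge2$, and $f=1$ otherwise. Here $A$ is $P_1^2$ times the norms of the $\beta_d$ and $\beta_d'$.

\emph{Proof of \ref{L2}.} Suppose that $p_1$ divides the norm at a level $ep_1^j$ with $e\mid e_1$. Let $f$ be the order of $p_1$ modulo $e$. By \eqref{cong}, $p_1^f$ divides the norms at all $t_1+1$ levels $ep_1^i$. So $f(t_1+1)\le2t_1$, whence $f=1$ and $e\mid p_1-1$. As $p_1$ is the least prime factor of $n$, this forces $e=1$. Thus $F(\omega_d)/w_d$ is a unit for $d\nmid P_1$, and by Lemma~\ref{lemVal} it is a unit times $1-\omega_d$ for $d=P_1$.

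Consider the path of levels
\[
P_1=d_1,\ d_2,\ \ldots,\ d_k=n,\ e_1,\ \ldots,\ e_{k-1}=P_k.
\]
Each step inserts or removes a power of one prime, which we call its label. Only the step from $n$ to $e_1$ has label $p_1$. On the path put $\epsilon_d=\xi_d^n=\pm1$. By \eqref{xipp} we have $\epsilon_{P_1}=-1$ and $\epsilon_{P_k}=1$. For a step from $d$ to $d'$ with label $\ell$, equations \eqref{cong} and \eqref{xi} give
\begin{equation}\label{step}
\xi_dw_d^{1-c}\equiv\xi_{d'}w_{d'}^{1-c}\quad\text{modulo every prime above }\ell.
\end{equation}

Only $q_0,\ldots,q_s$ can be placed at the levels $n$ and $e_i$. Let $h_i=\sigma$ if $q_i$ is placed at level $n$ by $\sigma$, let $h_i=-b\sigma$ if it is placed at level $e_1$ by $\sigma$, and let $h_i=0$ otherwise. Since $\kappa\equiv1\bmod p_1$ and $N_{n/e_1}(\eta)=\eta^b$, we have
\[
w_n/w_{e_1}\equiv\eta^{\sum h_i\lambda_i}\bmod p_1.
\]
By \eqref{step}, the residue of $\eta^{(1-c)\sum h_i\lambda_i}$ is that of a root of unity. So $\sum h_i\lambda_i$ lies in a fixed set $T$ with $|T|\le2n$.

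Suppose that this sum is zero in $J$. Then $\epsilon_n=\epsilon_{e_1}$. For a label $\ell\neq p_1$, the generator $\alpha$ of each placed prime has $\alpha^{1-c}\equiv\pm1\bmod\ell$. So each prime placed on the path contributes a sign to each adjacent step with label other than $p_1$. Raise \eqref{step} to the $n$th power, which turns it into an equality of signs, and multiply along the path. We find that the product of all the contributed signs is $\epsilon_{P_1}\epsilon_{P_k}=-1$.

We now list the contributions. If a prime coming from $\cO_{d'}$ is placed at a level $d\neq d'$ on the path, then $[K_{d'}:K_d]=\phi(d'/d)$ is even, so all its signs are $+1$. The elements $\beta_d'$ and the primes $q_1,\ldots,q_s$ have only the sign $+1$. By \eqref{rho}, the element $\beta_{d_1}$ has sign $+1$ at $p_2$. For $1<i<k$ the element $\beta_{d_i}$ has sign $-1$ at both $p_i$ and $p_{i+1}$, and these cancel. The only remaining source of a sign is $q_0$ placed at level $n$. Hence $h_0\in\Gamma$.

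\subsection{The orders $2^tp$}\label{subsecEven}

\emph{Construction.} Let $\eta\in\cO_p$ be a generator modulo $2$ that has odd order modulo $2^t$ and satisfies $\eta\equiv1\bmod p$. Take $b=1$, and define $\kappa$ by
\[
\kappa\equiv1\bmod2^t,\qquad\kappa\equiv(1-\omega_{2^t})^{-1}\bmod p.
\]
Then
\begin{equation}\label{normkappa}
N_{n/2^ip}(\kappa)\equiv(1-\omega_{2^i})^{-1}\bmod p\qquad(2\le i\le t).
\end{equation}
For $2\le i<t$ choose $\beta_i\in\cO_n$ with $\beta_i\equiv\kappa\bmod n$ and with distinct prime norms. We call these $t-2$ primes, together with $q_0$, the \emph{keys}. Choose also primes $q'$ and $q''$, both $3\bmod4$, and a sign, such that
\[
\pm pq'\equiv-q''\equiv1\bmod2^t,\qquad q'\equiv-1\bmod p,\qquad q''\equiv-2\bmod p.
\]
These two primes can be placed only at level $1$ or $2$. Take
\begin{gather*}
a_1=\pm pq',\qquad a_2=-q'',\qquad a_{2^i}=1\quad(2\le i\le t),\\
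a_d=1-\omega_d\quad(d=p,\,2p,\,n),\qquad a_{2^ip}=(1-\omega_{2^ip})N_{n/2^ip}(\beta_i)\quad(2\le i<t).
\end{gather*}
To check \ref{L1} we use Lemma~\ref{lemGlue}. At $\ell=2$ take $f=1$ for $e=1$ and $f=1-\omega_py$ for $e=p$. At $\ell=p$ the condition is that the entries at levels $2^i$ and $2^ip$ agree modulo $1-\omega_p$. This is clear for $i\le1$ and follows from \eqref{normkappa} for $i\ge2$. Here $A=p^2q'q''\prod N_n(\beta_i)$.

\emph{Proof of \ref{L2}.} By \eqref{cong} there is just one $i$ for which $p$ divides the norms at the levels $2^i$ and $2^ip$, and it divides each once. Suppose that $i\ge2$. Then $p\equiv1\bmod4$, and $\gamma=F(\omega_{2^ip})/w_{2^ip}$ generates a prime ideal of norm $p$ that is not fixed by $c$. So $\gamma^{1-c}$ is not a root of unity. Its conjugates all have absolute value $1$, so its logarithmic Weil height is
\[
\frac{\log p}{\phi(2^ip)}\le\frac{\log p}{2(p-1)}<\frac{\log5}{12}.
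\]
But Amoroso and Dvornicich \cite{AD} proved that a nonzero element of an abelian number field that is not a root of unity has height at least $(\log5)/12$. Hence $i\le1$.

Thus $F(\omega_d)/w_d$ is a unit whenever $4\mid d$. Of the two levels $p$ and $2p$, which have the same field, it is a unit at one and a unit times $1-\omega_p$ at the other. Let $g$ be an odd multiple of $p$ with $\eta^g\equiv1\bmod n$. By \eqref{xipp} we have $\{\xi_p^g,\xi_{2p}^g\}=\{1,-1\}$.

Since $M_n(F)$ is odd, $F$ is a unit of $\Z_{(2)}[x]/(x^n-1)$. Substituting $x=\omega_py$ in $(F(x)/F(x^{-1}))^g$ gives a polynomial $B(y)$ over $\Z_{(2)}[\omega_p]$. Every $w_{2^ip}^g$ is $1$ modulo $4$, so
\[
B(\omega_{2^i})\equiv\xi_{2^ip}^g\bmod4\qquad(0\le i\le t).
\]
Then $B(1)\equiv1\bmod2$ and $B(1)-B(-1)\equiv2\bmod4$. The second congruence says that $B'(1)\equiv1\bmod2$. For $i\ge2$ we get
\[
\xi_{2^ip}^g\equiv B(1)+B'(1)(\omega_{2^i}-1)\equiv\omega_{2^i}\bmod(\omega_{2^i}-1)^2,
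\]
and so $\xi_{2^ip}^g$ is an odd power of $\omega_{2^i}$. On the other hand, $\xi_{2^i}^g$ is an even power by \eqref{xipp}.

For $i\ge2$, compare the levels $2^i$ and $2^ip$ modulo $1-\omega_p$, as in \eqref{step}. By \eqref{normkappa}, a key placed at level $2^ip$ contributes to $w_{2^ip}^{1-c}$ a conjugate of $-\omega_{2^i}^{-1}$, which is an odd power of $\omega_{2^i}$. A key placed at level $2^i$ contributes the $(p-1)$th power of such a conjugate, which is an even power. The primes $q_1,\ldots,q_s$ contribute $1$. Since the powers of $\omega_{2^i}$ are distinct modulo $1-\omega_p$, an odd number of keys must be placed at each level $2^ip$ with $2\le i\le t$. There are only $t-1$ keys, so all of them are placed at these levels.

Let $2^ip$ be the level of $q_0$, and compare it with level $p$ modulo the primes above $2$. Let $h_j=\sigma_2^{t-i}\sigma$ if $q_j$ is placed at level $2^ip$ by $\sigma$, let $h_j=-\sigma_2^{t-1}\sigma$ if it is placed at level $p$ by $\sigma$, and let $h_j=0$ otherwise. We have $\kappa\equiv1$ and $\eta^2\equiv\eta^{\sigma_2}$ modulo $2$, so
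\[
w_{2^ip}/w_p\equiv\eta^{\sum h_j\lambda_j}\bmod2.
\]
As in Section~\ref{subsecOdd}, the sum lies in a fixed set $T$ with $|T|\le2n$. Since $h_0\in\Gamma$, this proves \ref{L2}.

In all three cases Lemma~\ref{lemPrimes} lets us take the auxiliary primes from $(X,2X]$. This completes the proof of Proposition~\ref{propLock}. \qed

\section{Proof of Theorem~\ref{thmNP}}\label{secNP}

To obtain a uniform reduction we must find the primes efficiently. Sampling elements from randomly distorted regions is a known way of producing ideals; see de Boer, Pellet-Mary and Wesolowski \cite{BPW}. Cyclotomic units give a short unconditional version in our setting.

\begin{lemma}\label{lemSample}
Let $n$ be a large prime power and let $\rho\in(\cO_n/n)^\times$. There is a randomized algorithm, with expected running time $n^{O(1)}$, that finds a prime of type $\rho$ outside any given list of at most $n$ primes.
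\end{lemma}

\begin{proof}
Let $n=p^t$ and $X=\exp(n^6)$. The exponent of $(\cO_n/n)^\times$ divides $n\phi(n)$. So the units
\[
\varepsilon_a=\left(\frac{1-\omega_n^a}{1-\omega_n}\right)^{n\phi(n)}\qquad(1<a<n/2,\ p\nmid a)
\]
are $1$ modulo $n$. They are independent \cite[Thm.~8.2]{Washington}, and they generate a subgroup of some finite index $\iota$ in the group of all units that are $1$ modulo $n$. Embed $K_n$ in $\mathbb C^{\phi(n)/2}$, and let $\mathcal F$ be the set of points $z$ with
\[
|z_j|=y^{1/\phi(n)}\prod_a|\varepsilon_a^{\sigma_j}|^{t_a},\qquad X<y\le2X,\quad0\le t_a<1.
\]
Choosing $y$, the $t_a$ and the arguments of the $z_j$ uniformly gives a uniform point of $\mathcal F$. Round its coordinates in the power basis to obtain $\alpha\in\rho+n\cO_n$. Test whether $N_n(\alpha)$ is a prime outside the list, and repeat if it is not. Polynomial precision suffices throughout. It remains to show that a trial succeeds with probability $n^{-O(1)}$.

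We have $\bigl|\log|\varepsilon_a^{\sigma_j}|\bigr|\le n^2\log n$, so $|z_j|\ge\exp(n^5/2)$ on $\mathcal F$. Regulators of number fields are bounded below by an absolute constant \cite{Zimmert}. By Cramer's rule, moving $z$ within a rounding cell therefore changes $\log y$ and the $t_a$ by less than $\exp(-2n^4)$. Hence the cells that meet the boundary of $\mathcal F$ have total volume at most $\exp(-n^4)$ times that of $\mathcal F$.

Each ideal in the ray class of $\rho$ with norm in $(X,2X]$ has exactly $\iota$ generators in $\mathcal F\cap(\rho+n\cO_n)$. By the usual count of ideals in a ray class, the volume of $\mathcal F$ is $\iota\varrho X/\mathsf h$ times that of a cell, where
\[
\varrho=\lim_{s\to1^+}(s-1)\prod_{\chi\bmod n}L(s,\chi).
\]
Lemma~\ref{lemPrimes} now bounds the probability of success below by $1/(3\varrho\log X)-\exp(-n^4)$.

Finally $\varrho\le n^{O(1)}$ (compare \cite{Tatuzawa}). Indeed, the logarithm of the product of $L$-functions is $\phi(n)\sum j^{-1}q^{-js}$, summed over the prime powers $q^j\equiv1\bmod n$. The terms with $j=1$ and $q>\exp(n^2)$ contribute at most $-\log(s-1)+O(1)$, by the prime number theorem for progressions. The other terms with $j=1$ contribute $O(\log n)$, by the Brun--Titchmarsh inequality. Each $j$ with $2\le j\le3\log_2n$ contributes $O(1)$, because $z^j\equiv1\bmod n$ has at most $2j$ solutions and $q^j>n$. The larger $j$ contribute $O(1)$ in total.
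\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNP}]
\ref{NPa} Suppose that $m=M_n(F)\neq0$. We need such an $F$ with coefficients of polynomial length. For $d\mid n$, $y=x^{n/d}$ and $1\le j<d$ with $\gcd(j,d)=1$, consider the elements
\[
(1+y+\cdots+y^{j-1})^{\phi(n)}+\frac{1-j^{\phi(n)}}d(1+y+\cdots+y^{d-1})
\]
and their images under $G_n$. Bass \cite{Bass} proved that they generate a subgroup of finite index in the unit group of $\Z[x]/(x^n-1)$. Hence their vectors $(\log|u(z)|)_{z^n=1}$ span the space of conjugation-invariant vectors with sum zero at each level. The entries of these vectors are at most $n\log n$ in absolute value. After multiplying $F$ by a unit we may therefore assume that $|F(z)|\le|m|\exp(n^2\log n)$ whenever $z^n=1$. The sign of the determinant can be corrected using $M_n(-x)=-1$. By Fourier inversion the coefficients of $F$ modulo $x^n-1$ obey the same bound, and they form a certificate.

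\vspace{1ex}\noindent
\ref{NPc} We reduce from the Hamiltonian cycle problem. For graphs on $v$ vertices, let $C$ be a circuit of size $v^{O(1)}$ that accepts exactly the edge sets of Hamiltonian cycles. Choose $n\in\mathcal N$, of size $v^{O(1)}$, large enough for Theorem~\ref{thmUniversal} to apply to $C$. The numbers $n,D,q_1,\ldots,q_r$ have polynomial length and depend only on $v$. With them as advice, a graph with edge set $I$ is mapped to the pair $(n,D\prod_{i\in I}q_i)$. If the restricted problem were in coNP, then NP would be contained in coNP/poly, and the polynomial hierarchy would collapse \cite{Yap}.

\vspace{1ex}\noindent
\ref{NPb} Choose $n$ as above from the given family of prime powers, and run the proof of Theorem~\ref{thmUniversal} with $n'=n$ and $k=1$. The residues $\kappa$ and $\eta$ of Section~\ref{subsecPP}, and the element $\tau$ of Lemma~\ref{lemShort}, are computable in time $n^{O(1)}$. So is $A$: for $p=2$ we may take the least prime $q$ in the required progression, by Linnik's theorem. Since $pJ=0$, the $\mu_j$ of Lemma~\ref{lemEncode} can be chosen with random coefficients in $\{0,\ldots,p-1\}$. They fail with probability at most $\exp(-n^{0.22})$. Lemma~\ref{lemSample} finds $q_0,\ldots,q_s$, and the equivalence in Theorem~\ref{thmUniversal} does not depend on the sizes of these primes. The advice in \ref{NPc} can thus be computed in randomized polynomial time, and the integer produced comes with its factorization.
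\end{proof}

Two natural problems remain open.

\begin{question}
Is the circulant determinant problem NP-hard under deterministic reductions? Does an analogue of Theorem~\ref{thmUniversal} hold for every large non-cyclic abelian group?
\end{question}

\end{document}
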